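\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition*}{Definition}
\newtheorem*{halfplane}{Zero-Free Half-Plane Theorem}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fs{\mathfrak{s}}
\def\qed{$\blacksquare$}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}

\title{On the primes one must invert\\ to make a number field norm-Euclidean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-8ex}

\begin{abstract}
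By a theorem of O'Meara, the ring of integers of any number field becomes Euclidean for the norm
once finitely many primes are inverted. We show that it is enough to invert the primes of norm up to
a fixed power of $\log\Delta$, where earlier arguments needed a power of the discriminant $\Delta$,
and we determine the resulting $S$-Euclidean minimum.
We also show that $O(\log\Delta)$ well-chosen primes suffice, which is best possible.
The constants do not depend on the degree.
The first result combines a new effective rigidity statement with the recent zero-free half-plane for
Hecke $L$-functions; under GRH the exponent is $2+\varepsilon$.
The second combines the rigidity theorems of Berend and McGown with a random choice of primes.
\end{abstract}


\section{Introduction}\label{S:intro}

Throughout, $K\neq\Q$ is a number field with ring of integers $\O$, degree $n=r_1+2r_2$,
and discriminant of absolute value $\Delta$.
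The letter $S$ stands for a finite set of primes of $K$ which includes the set $S_\infty$ of infinite primes.
We write $\O_S$ for the ring of $S$-integers and $N_S(\xi)=\prod_{v\in S}|\xi|_v$ for the $S$-norm, and we put
$$
  m^S(\xi)=\inf_{\gamma\in\O_S}N_S(\xi-\gamma)
  \,,\qquad
  M^S=\sup_{\xi\in K}m^S(\xi)
  \,.
$$
The number $M^S$ is the $S$-Euclidean minimum of $K$, and $\O_S$ is norm-Euclidean when $m^S(\xi)<1$ for all $\xi\in K$.
If $p_S$ denotes the least norm of a prime outside $S$, then trivially $M^S\geq 1/p_S$.

For $\#S\geq 3$, McGown~\cite{mcgown}, extending work of Cerri~\cite{cerri}, proved that
$M^S$ is attained and rational. This leaves open the question of which rings $\O_S$ actually are norm-Euclidean.
With $\#S=2$ this happens in only finitely many fields (see~\cite{linden}).
In the other direction, O'Meara~\cite{omeara} proved that every $K$ has some $S$ for which it happens (see also~\cite{queen}).
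Hammer, McGown and Moses~\cite{hmm}, who treat complex quadratic fields, ask for a quantitative version of
O'Meara's theorem valid in all number fields.

One such version comes from a pigeonhole argument of Hurwitz (see~\cite{lenstra:large}).
It gives, for each $\xi\in K$, a positive integer $j\leq\sqrt\Delta$ and $\gamma\in\O$ with $|N(j\xi-\gamma)|<1$,
so it suffices to invert all rational primes up to $\sqrt\Delta$.
As far as we know, all earlier general bounds, whether for the size or for the number of the primes, are powers of $\Delta$.
Our first result concerns the size.

\begin{theorem}\label{T:size}
There are absolute constants $A$ and $C$ with the following property.
If $S$ contains every prime of norm at most $C(\log\Delta)^A$, then $\O_S$ is norm-Euclidean, and in fact
$$
  M^S=1/p_S\,.
$$
Under GRH every $A>2$ is admissible, with $C$ depending on $A$.
\end{theorem}

A norm-Euclidean ring is principal, so the primes in $S$ have to generate the class group.
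Under GRH, Bach~\cite{bach} showed that the primes of norm at most $12(\log\Delta)^2$ do this.
Theorem~\ref{T:size} obtains the Euclidean algorithm at nearly the same cost.\footnote{Under GRH
a principal ring $\O_S$ with $\#S\geq 2$ is Euclidean for \emph{some} function (see~\cite{lenstra:artin}).
That theorem gives no information about the norm.}
No exponent $A<1$ is admissible, as we check in \S\ref{S:class}.

Our second result concerns the number of primes.
Let $\nu(K)$ be the least number of finite primes in a set $S$ for which $\O_S$ is norm-Euclidean,
and let $d(K)$ be the least number of generators of the class group.

\begin{theorem}\label{T:number}
We have $\nu(K)\ll\log\Delta$. More precisely,
$$
  0\;\leq\;\nu(K)-d(K)\;\ll\;\ell(K):=\frac{\log\Delta}{\log\left(2+\frac1n\log\Delta\right)}\,.
$$
The implied constants are absolute.
\end{theorem}

This determines the maximal order of $\nu(K)$.

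\begin{corollary}\label{C:order}
Let $D\to\infty$.
\begin{enumerate}
\item The maximum of $\nu(K)$ over all fields with $\Delta\leq D$ has order of magnitude $\log D$.
\item Over fields of a fixed degree $n\geq 2$ with $\Delta\leq D$, the maxima of $\nu(K)$ and of $d(K)$
have the same order of magnitude.
\end{enumerate}
\end{corollary}

The unconditional part of Theorem~\ref{T:size}, the bound by $\ell(K)$, and Corollary~\ref{C:order}(2)
use a zero-free half-plane from a recent preprint of Liu~\cite{liu}.
The GRH statement, the bound $\nu(K)\ll\log\Delta$, and Corollary~\ref{C:order}(1) are independent of it.
To keep this dependence visible, we prove versions with the zero-free region as a parameter
(Theorems~\ref{T:size2} and~\ref{T:number2}).
We make no progress on the conjecture of Barnes and Swinnerton-Dyer discussed in~\cite{mcgown},
or on whether $\nu(K)=0$ for infinitely many~$K$.


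\section{Main idea and setup}\label{S:setup}

Implied constants are absolute unless a subscript says otherwise.
Minkowski's bound gives $3^n\leq\Delta^2$. We use this without comment to replace $c^n$ by a power of $\Delta$,
and to replace $n$ by $2\log\Delta$. In particular $n\ll\ell(K)\ll\log\Delta$, and
\begin{equation}\label{E:count}
  \zeta_K(2)\leq\zeta(2)^n\leq\Delta
  \,,\qquad
  \#\{0\neq\fa\subseteq\O : N\fa\leq X\}\leq\Delta X^2
  \,.
\end{equation}
Every ideal class contains an integral ideal of norm at most $\sqrt\Delta$,
so the class number is at most $\Delta^2$ and $d(K)\ll\log\Delta$.

The \emph{$S$-denominator} of $\xi\in K$ is the ideal
$$
  \fq=\prod_{\fp\notin S}\fp^{\max(0,-v_\fp(\xi))}
$$
of $\O$. It depends only on the class of $\xi$ modulo $\O_S$.
For $\xi\neq0$ the product formula reads $N_S(\xi)=\prod_{\fp\notin S}N\fp^{v_\fp(\xi)}$.
Hence $m^S(\xi)\geq 1/N\fq$ whenever $\xi\notin\O_S$, which explains the inequality $M^S\geq 1/p_S$.

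\begin{definition*}
Let $1/2\leq\theta<1$. We say that $K$ satisfies $Z(\theta)$ if, for every Hecke character $\chi$ of $K$ of finite order,
$L(s,\chi)$ has no zero with $\Re s>\theta$.
\end{definition*}

Thus GRH gives $Z(1/2)$. The following is \cite[Theorem~17.1]{liu}, which extends
the result of OpenAI~\cite{openai} for $\Q$ and $\Q(\sqrt{-3})$.

\begin{halfplane}
There is a constant $\theta_0<1$ such that every number field satisfies $Z(\theta_0)$.
\end{halfplane}

Given this, Theorems~\ref{T:size} and~\ref{T:number} are contained in the next two results.

\begin{theorem}\label{T:size2}
Let $1/2\leq\theta<1$ and $A>1/(1-\theta)$. There are constants $C,c>0$, depending only on $A$ and $\theta$,
with the following property. Suppose $K$ satisfies $Z(\theta)$ and $p_S>C(\log\Delta)^A$.
Then for every $\xi\in K\setminus\O_S$, with $S$-denominator $\fq$, we have
$$
  \frac1{N\fq}\;\leq\; m^S(\xi)\;\leq\;\max\left(\frac1{N\fq}\,,\;\exp\bigl(-c\,p_S^{1/A}\bigr)\right).
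$$
Moreover $M^S=1/p_S$.
\end{theorem}

\begin{theorem}\label{T:number2}
For every $K$ we have $\nu(K)\ll\log\Delta$.
If $K$ satisfies $Z(\theta)$, then $\nu(K)-d(K)\ll_\theta\ell(K)$.
\end{theorem}

Both proofs have two stages. The first shows that a point at which $m^S$ is large must have one of finitely many denominators.
The second disposes of each of these denominators $\fq$ in the ray class group modulo $\fq$.

For Theorem~\ref{T:size2} the first stage has to bound $N\fq$ by a power of $\Delta$.
The dynamical arguments of~\cite{berend,cerri,mcgown} give no bound, and the effective versions in~\cite{blmv,shapira}
give iterated exponentials. We use instead the abundance of ideals composed of primes in $S$.
If $m^S(\xi)$ is large, then an estimate for bilinear forms in the manner of Vinogradov (see~\cite[Ch.~13]{ik})
gives an approximation to $\xi$ which is better than Dirichlet's theorem guarantees, and it does so at every scale.
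As in Khintchine's proof that singular real numbers are rational, all these approximations must then coincide.

For Theorem~\ref{T:number2} no bound is needed. We first fix a small set of primes, for which the dynamical
theorems leave finitely many bad denominators. Only then do we choose further primes, in random classes modulo all of these denominators.
That logarithmically many random elements of a group are well distributed is familiar from the work of
Alon and Roichman~\cite{alon}. The difficulty here is that the groups are arbitrarily large, while the number of elements
must depend on $\Delta$ alone.

We first explain why the results are sharp.


\section{The Class Group Obstruction}\label{S:class}

If $\O_S$ is norm-Euclidean, then the finite primes of $S$ generate the class group. In particular $\nu(K)\geq d(K)$.

Given a large $y$, the Chinese Remainder Theorem provides a positive integer $a\leq 4^{y+1}$ such that every prime
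up to $y$ is inert in $K=\Q(\sqrt{-a})$. Then $y<\Delta\leq 4^{y+2}$, so $K$ has class number greater than one,
while every prime of norm at most $y$ is principal. Since $y\gg\log\Delta$, Theorem~\ref{T:size} fails for each $A<1$.

\vspace{1ex}

\noindent\textbf{Proof of Corollary~\ref{C:order}.}
The upper bounds come from Theorem~\ref{T:number}. The lower bounds come from standard constructions of class groups of large rank.

For (1), let $F$ be a complex quadratic field and $\Sigma$ a finite set of its finite primes.
By the Golod--Shafarevich criterion (see~\cite{tv}), $F$ has an infinite unramified pro-$2$ extension
in which $\Sigma$ splits completely, provided that the $2$-rank of $\Cl(F)/\langle\Sigma\rangle$ exceeds $2+2\sqrt{\#\Sigma+2}$.
This applies when $F$ has eight ramified primes, $3$ and $7$ are inert, and $\Sigma=\{(3),(7)\}$.
For any power of two $e$, let $F'$ be a subextension of degree $e$ over $F$, and let $K=F'(\sqrt{21})$.
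Then $n=4e$ and $\log\Delta\ll e$.
If $r$ primes ramify in a quadratic extension $K/F'$ and the unit group of $F'$ has $g$ generators,
then genus theory gives $d(K)\geq r-g-1$ (see~\cite{schoof}). Here $r\geq 2e$ and $g=e$, so $d(K)\geq e-1$.

For (2), let $K=\Q(a^{1/n})$, where $a$ is the product of the first $r$ primes. These primes are totally ramified,
so $d(K)\geq r-O_n(1)$ by~\cite{rz}, while $\Delta\leq n^na^{n-1}$.
The maximum of $d(K)$ is therefore $\gg_n\log D/\log\log D$.
On the other hand, $\ell(K)\ll_n\log D/\log\log D$ whenever $\Delta\leq D$.
\qed


\section{Preliminary Results}\label{S:prelim}

We call $\xi\in K$ \emph{$S$-reduced} if it is integral at every finite prime of $S$.
By the Chinese Remainder Theorem, every class of $K/\O_S$ has an $S$-reduced representative.

\begin{lemma}\label{L:monotone}
Let $S_\infty\subseteq S'\subseteq S$ and let $\xi$ be $S$-reduced.
Then the $S'$-denominator of $\xi$ equals its $S$-denominator, and $m^S(\xi)\leq m^{S'}(\xi)$.
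\end{lemma}

\noindent\textbf{Proof.}
The first claim is clear. If $\gamma\in\O_{S'}$, then $\xi-\gamma$ is integral at the primes of $S\setminus S'$,
so $N_S(\xi-\gamma)\leq N_{S'}(\xi-\gamma)$.
\qed

\vspace{1ex}

Let $\Cl_\fq$ be the ray class group modulo $\fq$, with no sign conditions.
When $\fq$ is prime to $S$, let $G_\fq^S$ be the quotient of $\Cl_\fq$ by the classes of the finite primes in $S$.

\begin{lemma}\label{L:ray}
Let $\xi\in K$ have $S$-denominator $\fq\neq\O$.
If every class of $G_\fq^S$ contains an integral ideal of norm at most $B$, then $m^S(\xi)\leq B/N\fq$.
\end{lemma}

\noindent\textbf{Proof.}
The fractional ideal $\xi\fq$ is prime to $\fq$. So we can write $\alpha\xi\fq=\fc\fs$, where $\alpha\equiv 1\pmod\fq$ multiplicatively,
$\fc$ is integral with $N\fc\leq B$, and $\fs$ is a fractional ideal composed of primes in $S$.
The number $\alpha\xi-\xi$ is integral at the primes dividing $\fq$ because of the congruence.
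At the other primes outside $S$, both terms are integral.
Hence $m^S(\xi)\leq N_S(\alpha\xi)\leq N\fc/N\fq$.
\qed

\vspace{1ex}

The hypothesis $Z(\theta)$ enters only through the following standard lemma.
We include the argument because we need uniformity in $n$.

\begin{lemma}\label{L:primes}
There is an absolute constant $C_0$ with the following property.
Suppose $K$ satisfies $Z(\theta)$, let $\fq$ be a nonzero ideal of $\O$, and let $x^{1-\theta}\geq C_0\log(\Delta N\fq)$. Then:
\begin{enumerate}
\item There are at least $x/(C_0\log x)$ primes of norm at most $x$.
\item The primes $\fp\nmid\fq$ of norm at most $x$ generate $\Cl_\fq$.
\item If $G$ is a quotient of $\Cl_\fq$ and $x^{1-\theta}\geq C_0\,\#G\,\log(\Delta N\fq)$,
then every class of $G$ contains a prime of norm at most $x$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
Fix a smooth function $w\geq 0$ supported in $[1/2,1]$ with $\int w=1$.
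We claim that for every character $\chi$ of $\Cl_\fq$ and every $x\geq 2$,
\begin{equation}\label{E:explicit}
  \sum_{\fp\nmid\fq}\chi(\fp)\,w(N\fp/x)\log N\fp=\delta_\chi\, x+O\bigl(x^\theta\log(\Delta N\fq)\bigr)\,,
\end{equation}
where $\delta_\chi$ is $1$ for the trivial character and $0$ otherwise.
Passing to the primitive character and including the higher prime powers changes the sum by $O(\log N\fq+n\sqrt x)$.
The new sum is $\frac1{2\pi i}\int_{(2)}-\frac{L'}{L}(s,\chi)\,\tilde w(s)\,x^s\,ds$,
where the Mellin transform $\tilde w$ decays rapidly in vertical strips.
Move the contour to $\Re s=-1/2$. The pole at $1$ gives the main term, and the zero at $0$ has order at most $n$.
Both $|L'/L(-1/2+iT,\chi)|$ and the number of nontrivial zeros with ordinate in $[T-1,T+1]$ are
$O(\log(\Delta N\fq)+n\log(|T|+2))$ (see~\cite[\S\S5--6]{lo}).
Since these zeros have real part at most $\theta$, we obtain~(\ref{E:explicit}).

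The trivial character gives (1). A nontrivial character cannot equal $1$ on all the primes in the sum,
as its sum would then agree with that of the trivial character; this gives (2).
Summing over the characters of $G$ gives (3).
\qed


\section{Outline of the Proofs}\label{S:outline}

Theorems~\ref{T:size2} and~\ref{T:number2} rest on three propositions,
which are proved in Sections~\ref{S:P1}, \ref{S:P2} and~\ref{S:P3}. None of them involves $L$-functions.
Let $\Psi_S(X)$ be the number of integral ideals of norm at most $X$ all of whose prime factors lie in $S$.

\begin{proposition}\label{P:effective}
Let $\fp$ be a finite prime in $S$, let $0<t<1$, and let $X_1,X_2\geq 1$ satisfy
$$
  X_2\geq\Delta^{32}\,t^{-3}\,N\fp\cdot X_1
  \,,\qquad
  \Psi_S(X_1)\Psi_S(X_2)\geq\Delta^{32}\,t^{-2}X_2
  \,.
$$
If $\xi\in K$ and $m^S(\xi)>t$, then the $S$-denominator of $\xi$ has norm at most $X_2$.
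\end{proposition}

\begin{proposition}\label{P:finite}
Let $S$ consist of $S_\infty$ and the $n$ primes above a rational prime that splits completely in $K$.
Then $m^S(\xi)\geq 1$ for only finitely many classes $\xi\in K/\O_S$.
\end{proposition}

\begin{proposition}\label{P:random}
There are absolute constants $C_1\geq 3$ and $C_2$ with the following property.
Let $\fq$ be a squarefree ideal with $N\fq\geq\Delta^{C_1}$, let $\alpha\in(\O/\fq)^\times$, and let $k\geq C_2\,\ell(K)$.
Choose $u_1,\dots,u_k\in(\O/\fq)^\times$ independently and uniformly at random.
Then with probability at least $1-N\fq^{-4}$, the coset $\alpha\langle u_1,\dots,u_k\rangle$ contains
the residue of some $\gamma\in\O$ with $|N\gamma|\leq N\fq/2$.
\end{proposition}

\noindent\textbf{Proof of Theorem~\ref{T:size2}.}
Since $A>2$, we can write $1-1/A=1/2+2\eta$ with $0<\eta<1/4$. Set
$$
  y=p_S-1\,,\qquad X=\exp(y^{1/A})\,,\qquad t=X^{-\eta/4}\,.
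$$
Every prime of norm at most $y$ lies in $S$. Taking $C$ large makes both $y$ and $\log X/\log\Delta$ as large as we please.
Since $1/A<1-\theta$, we may therefore assume
$$
  \Delta^{32}y^2\leq X^{\eta/4}\,,\qquad y^\eta\geq C_0\,,\qquad y^{1-\theta}\geq C_0\log(\Delta X)\,.
$$

By Lemma~\ref{L:primes}(1), the number $P$ of primes of norm at most $y$ is at least $y/(C_0\log y)$.
Let $y\leq Y\leq X$ and $r=\lfloor\log Y/\log y\rfloor$. Counting products of $r$ such primes gives
$$
  \Psi_S(Y)\geq\frac{P^r}{r!}\geq\left(\frac{y}{C_0\log X}\right)^r\geq y^{(1/2+\eta)r}\geq\frac{Y^{1/2+\eta}}{y}\,.
$$
Take $X_1=X^{1-\eta}$ and $X_2=X$. Then $X_2/X_1=X^{\eta/4}t^{-3}$.
Since $(2-\eta)(1/2+\eta)\geq 1+\eta$, we also have
$$
  \Psi_S(X_1)\Psi_S(X_2)\geq y^{-2}X^{1+\eta}=y^{-2}X^{\eta/2}\,t^{-2}X_2\,.
$$
So Proposition~\ref{P:effective} applies, with $\fp$ any prime of norm at most $y$.

Suppose $m^S(\xi)>t$. Then $N\fq\leq X$, so $G_\fq^S$ is trivial by Lemma~\ref{L:primes}(2),
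and Lemma~\ref{L:ray} gives $m^S(\xi)\leq 1/N\fq$. This proves the upper bound for $m^S(\xi)$, with $c=\eta/8$.
The lower bound was noted in \S\ref{S:setup}.
Finally $t\leq y^{-2}\leq 1/p_S$ and $N\fq\geq p_S$, so $M^S=1/p_S$.
\qed

\vspace{2ex}

\noindent\textbf{Proof of Theorem~\ref{T:number2}.}
Let $S'$ be a set as in Proposition~\ref{P:finite}, and let $\fm$ be the product of the $S'$-denominators
of the finitely many classes with $m^{S'}(\xi)\geq 1$.
Let $H$ be the group of those elements of $(\O/\fm)^\times$ which are congruent to $1$ modulo every prime dividing $\fm$.
For a rational prime $p$, the Sylow $p$-subgroup of $H$ is a quotient of the product over $\fp\mid p$ of the groups of principal units of $K_\fp$.
The factor at $\fp$ is topologically generated by $[K_\fp:\Q_p]+1$ elements.
Hence each Sylow subgroup is generated by $2n$ elements, and so is $H$.

Given $u_1,\dots,u_k\in(\O/\fm)^\times$, we form $S$ by adding to $S'$ the following primes, all chosen prime to $\fm$.
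First, we add $d(K)$ primes that generate the class group.
Second, for each $u$ among $u_1,\dots,u_k$ and the $2n$ generators of $H$, we add a prime in the ray class of $(u)$ modulo $\fm$.
Then $S$ contains at most $d(K)+3n+k$ finite primes.
For each $\fq\mid\fm$, the natural map
\begin{equation}\label{E:onto}
  (\O/\fq)^\times\to G_\fq^S
\end{equation}
is surjective and kills the images of $H$ and of $u_1,\dots,u_k$.

Call a divisor $\fq\neq\O$ of $\fm$ \emph{good} if every class of $G_\fq^S$ contains an integral ideal of norm less than $N\fq$,
and \emph{bad} otherwise.
If all divisors are good, then $\O_S$ is norm-Euclidean. Indeed, let $\xi\notin\O_S$ be $S$-reduced.
If its denominator divides $\fm$, then $m^S(\xi)<1$ by Lemma~\ref{L:ray}.
If not, then $m^S(\xi)\leq m^{S'}(\xi)<1$ by Lemma~\ref{L:monotone}.

Let $\fq_0$ be the product of the primes dividing $\fq$. The kernel of $\Cl_\fq\to\Cl_{\fq_0}$ is the image of $H$,
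so $G_\fq^S\to G_{\fq_0}^S$ is an isomorphism. Thus $\fq$ is good if $\fq_0$ is, and we need only consider squarefree~$\fq$.

Now choose $u_1,\dots,u_k$ independently and uniformly at random, with $k\geq C_2\,\ell(K)$, and put $Q=\Delta^{C_1}$.
Apply Proposition~\ref{P:random} to each $\alpha\in(\O/\fq)^\times$, and use~(\ref{E:onto}).
The probability that some squarefree $\fq$ with $N\fq\geq Q$ is bad is at most
$$
  \sum_{N\fq\geq Q}N\fq^{-3}\leq\zeta_K(2)/Q\leq 1/4\,.
$$
It remains to obtain the same bound for the squarefree $\fq$ with $N\fq<Q$.
Let $I_\fq$ be the index of $\langle u_1,\dots,u_k\rangle$ in $(\O/\fq)^\times$.
By~(\ref{E:onto}) we have $\#G_\fq^S\leq I_\fq$, so a bad $\fq$ has $I_\fq\geq 2$.

A given nontrivial character of $(\O/\fq)^\times$ kills all the $u_i$ with probability at most $2^{-k}$.
By~(\ref{E:count}) there are at most $\Delta Q^3$ characters to consider.
So $k\geq\log_2(4\Delta Q^3)$ is enough, and this proves $\nu(K)\ll\log\Delta$.

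Now assume $Z(\theta)$. Put $z=(2+\frac1n\log\Delta)^{1/2}$. There are at most $nz$ primes of norm at most $z$,
so the number $\omega$ of primes dividing $\fq$ satisfies
$$
  \omega\leq nz+\frac{\log Q}{\log z}\ll\ell(K)\,.
$$
We take $k$ to be a large multiple of $\ell(K)$, depending on $\theta$. In particular we may assume
$k\geq 2\omega+4$ and $k\geq 8/(1-\theta)$.
An abelian group with $\omega$ generators has at most $i^\omega$ subgroups of index $i$,
as one sees by descending through subgroups of prime index. Hence for $I\geq 2$,
$$
  \Pr(I_\fq\geq I)\leq\sum_{i\geq I}i^{\omega-k}\leq I^{-k/2}\leq 2^{-k/4}\,I^{-2/(1-\theta)}\,.
$$
If $\fq$ is bad, then Lemma~\ref{L:primes}(3) with $x=N\fq/2$ shows that
$$
  I_\fq\geq\max\left(2\,,\;\frac{N\fq^{1-\theta}}{C_3\log\Delta}\right)
$$
for an absolute constant $C_3$. So the probability that some squarefree $\fq$ with $N\fq<Q$ is bad is at most
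$$
  2^{-k/4}\,(C_3\log\Delta)^{2/(1-\theta)}\,\zeta(2)^n\,.
$$
Both $n$ and $\log(C_3\log\Delta)$ are $O(\ell(K))$, so this is at most $1/4$ for some $k\ll_\theta\ell(K)$.
\qed


\section{Fourier Analysis on Minkowski Space}\label{S:fourier}

Propositions~\ref{P:effective} and~\ref{P:random} need two test functions on $K_\R=K\otimes\R\simeq\R^{r_1}\times\C^{r_2}$.
What matters is that the constants in our estimates grow only exponentially with $n$, so that they are bounded by powers of $\Delta$.

For $x\in K_\R$, with $\sigma$ running over the $n$ embeddings of $K$ in $\C$, put
$$
  \|x\|=\max_\sigma|\sigma x|\,,\qquad
  \langle x\rangle=\prod_\sigma\max(1,|\sigma x|)\,,\qquad
  \psi(x)=e^{2\pi i\Tr x}\,.
$$
We use real coordinates $x_1,\dots,x_n$, taking real and imaginary parts at the complex places.
A fractional ideal $\fb$ is then a lattice of covolume $2^{-r_2}\sqrt\Delta\,N\fb$.
Its dual under the trace form is $(\fb\fd)^{-1}$, where $\fd$ is the different.

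Let $\phi(x)=2\max(0,1-2|x|)$ for $x\in\R$. Its Fourier transform is
$$
  \hat\phi(\tau)=\int\phi(x)e^{-i\tau x}\,dx=\left(\frac{\sin(\tau/4)}{\tau/4}\right)^2,
$$
so that $0\leq\hat\phi(\tau)\leq\min(1,16/\tau^2)$.

\begin{lemma}\label{L:detect}
Let $\fb$ be a fractional ideal, let $0<t<1$, and put $\rho=(tN\fb)^{1/n}$.
There are numbers $c_\kappa\geq 0$, indexed by $\kappa\in(\fb\fd)^{-1}$, with $c_0=1$ and
$$
  \sum_\kappa c_\kappa\langle\rho\kappa\rangle\leq\Delta^9/t\,,
$$
such that $\sum_\kappa c_\kappa\psi(\kappa z)=0$ whenever $z+\fb$ contains no point $x$ with $\|x\|\leq\rho$.
\end{lemma}

\noindent\textbf{Proof.}
Let $f_1(x)=\prod_i\phi(2x_i/\rho)$ and $f_2(x)=\prod_i(\phi*\phi)(2x_i/\rho)$. Both vanish when $\|x\|>\rho$.
For each $\kappa$, define $\tau_1,\dots,\tau_n$ by $2\pi\Tr(\kappa x)=\sum_i\tau_i\cdot 2x_i/\rho$.
A real place has $\tau_i=\pi\rho\,\sigma\kappa$, and a complex place has two coordinates with
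$\tau_i^2+\tau_{i+1}^2=(2\pi\rho|\sigma\kappa|)^2$. Therefore $\langle\rho\kappa\rangle\leq\prod_i(1+\tau_i^2)$.

For $j=1,2$, Poisson summation gives\footnote{The left side is a continuous periodic function with
nonnegative Fourier coefficients, so its Fourier series converges absolutely.}
$$
  \sum_{\gamma\in\fb}f_j(z+\gamma)=\frac{2^{r_2-n}\,t}{\sqrt\Delta}\sum_\kappa\psi(\kappa z)\prod_i\hat\phi(\tau_i)^j\,.
$$
Put $c_\kappa=\prod_i\hat\phi(\tau_i)^2$. The case $j=2$ gives the vanishing statement.
Now take $j=1$ and $z=0$. A nonzero $\gamma\in\fb$ has $|N\gamma|\geq N\fb>\rho^n$, so the left side is $f_1(0)=2^n$.
Hence $\sum_\kappa\prod_i\hat\phi(\tau_i)\leq 4^n\sqrt\Delta/t$.
Since $(1+\tau^2)\hat\phi(\tau)\leq 17$, the sum in the statement is at most $68^n\sqrt\Delta/t\leq\Delta^9/t$.
\qed

\begin{lemma}\label{L:majorant}
Let $R\geq 1$. There is a function $g\geq 0$ on $K_\R$ with the following properties:
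\begin{enumerate}
\item $g(x)\geq 1$ when $\|x\|\leq R$.
\item $\sum_{b\in\O}g(b)\leq\Delta^8R^n$.
\item $\sum_{b\in\O}g(b)\psi(bz)=0$ unless $\|z-\beta\|\leq 1/R$ for some $\beta\in\fd^{-1}$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
Take $g(x)=\prod_i 2\hat\phi(x_i/R)$. Then (1) holds because $\hat\phi\geq 1/2$ on $[-1,1]$.
A coordinate cube of side $1/2$ contains at most one point of $z+\O$, since a nonzero $b\in\O$ has $\|b\|\geq 1$.
Tiling $K_\R$ by such cubes, we see that $\sum_{b\in\O}g(z+b)$ converges locally uniformly in $z$ and is at most
$$
  2^n\left(2+2\int_\R\min(1,16R^2/x^2)\,dx\right)^n\leq(68R)^n\leq\Delta^8R^n\,.
$$
This gives (2). The Fourier transform of $x\mapsto\hat\phi(x/R)$ is supported in $|\tau|\leq 1/(2R)$.
Hence $\int g(x)\psi(xz)\,dx=0$ when $\|z\|>1/R$, and Poisson summation gives (3).
\qed


\section{Proof of Proposition~\ref{P:effective}}\label{S:P1}

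We may assume that $\xi$ is $S$-reduced. Put $\Lambda=\Delta^9/t$, and $R_i=(\sqrt\Delta\,X_i)^{1/n}$ for $i=1,2$.

\vspace{1ex}

\noindent\textbf{Construction.}
For each ideal $\fs$ counted by $\Psi_S(X_i)$, Minkowski's theorem gives a nonzero $a\in\fs$ with $\|a\|^n\leq\sqrt\Delta\,N\fs$.
Then $(a)=\fs\fc$ for an integral ideal $\fc$ of norm at most $\sqrt\Delta$.
By~(\ref{E:count}) there are at most $\Delta^2$ possibilities for $\fc$. Let $\fc_i$ be the most frequent one.
We obtain a set $\A_i\subseteq\O$ with
$$
  \#\A_i\geq\Psi_S(X_i)/\Delta^2\,,
$$
such that each $a\in\A_i$ has $\|a\|\leq R_i$, and $a\fc_i^{-1}$ is an integral ideal composed of primes in $S$.
For each integer $j\geq 0$, put
$$
  \fb_j=\fp^{-j}\fc_1\fc_2\,,\qquad\rho_j=(tN\fb_j)^{1/n}\,.
$$

\noindent\textbf{Claim 1:}
For each $j$ there is a nonzero $\kappa_j\in(\fb_j\fd)^{-1}$ with $\langle\rho_j\kappa_j\rangle\leq\Lambda$ and
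$$
  \Bigl|\sum_{a\in\A_1}\sum_{b\in\A_2}\psi(\kappa_jab\xi)\Bigr|\geq\frac{\#\A_1\,\#\A_2}{\Lambda}\,.
$$

Let $a\in\A_1$, $b\in\A_2$ and $\gamma\in\fb_j$. The ideal $\fs=ab\,\fb_j^{-1}$ is integral and composed of primes in $S$,
and $\gamma/ab\in\fs^{-1}\subseteq\O_S$. Since $\xi$ is $S$-reduced, the valuation of $\xi+\gamma/ab$ at each finite prime of $S$
is at least that of $\fs^{-1}$. Therefore
$$
  t<N_S(\xi+\gamma/ab)\leq|N(\xi+\gamma/ab)|\,N\fs=\frac{|N(ab\xi+\gamma)|}{N\fb_j}\,.
$$
So $ab\xi+\fb_j$ contains no point $x$ with $\|x\|\leq\rho_j$.

Apply Lemma~\ref{L:detect} to $\fb_j$, and let $E_\kappa$ be the average of $\psi(\kappa ab\xi)$ over $\A_1\times\A_2$.
Then $\sum_\kappa c_\kappa E_\kappa=0$, and the term $\kappa=0$ equals $1$. Hence
$$
  \sum_{\kappa\neq0}c_\kappa|E_\kappa|\;\geq\;1\;>\;\sum_{\kappa\neq0}c_\kappa\frac{\langle\rho_j\kappa\rangle}{\Lambda}\,.
$$
Some $\kappa\neq 0$ therefore satisfies $1\geq|E_\kappa|\geq\langle\rho_j\kappa\rangle/\Lambda\geq 1/\Lambda$, as claimed.

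\vspace{2ex}

\noindent\textbf{Claim 2:}
For each $j$ there are a nonzero $q_j\in(\fb_j\fd)^{-1}$ and $\beta_j\in\fd^{-1}$ such that
$$
  \|q_j\xi-\beta_j\|\leq 1/R_2
  \qquad\text{and}\qquad
  |\sigma q_j|\leq 2R_1|\sigma\kappa_j|\;\text{ for all }\sigma\,.
$$

Let $g$ be given by Lemma~\ref{L:majorant} with $R=R_2$. By Claim~1 and the Cauchy--Schwarz inequality in the variable $b$,
$$
  \frac{(\#\A_1)^2\,\#\A_2}{\Lambda^2}
  \leq\sum_{b\in\O}g(b)\Bigl|\sum_{a\in\A_1}\psi(\kappa_jab\xi)\Bigr|^2
  =\sum_{a,a'\in\A_1}\sum_{b\in\O}g(b)\,\psi\bigl(b\,\kappa_j(a-a')\xi\bigr)\,.
$$
The terms with $a=a'$ contribute at most $\#\A_1\cdot\Delta^9X_2$.
By hypothesis $\#\A_1\,\#\A_2\geq\Delta^{28}t^{-2}X_2$, so the left side is at least $\#\A_1\cdot\Delta^{10}X_2$.
Thus the sum over $b$ is nonzero for some pair $a\neq a'$.
The claim follows from Lemma~\ref{L:majorant}(3), with $q_j=\kappa_j(a-a')$.

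\vspace{2ex}

\noindent\textbf{Claim 3:}
The quotient $\beta_j/q_j$ does not depend on $j$.

\vspace{2ex}

Consider
$$
  \delta=q_j\beta_{j+1}-q_{j+1}\beta_j=q_{j+1}(q_j\xi-\beta_j)-q_j(q_{j+1}\xi-\beta_{j+1})\,.
$$
Since $\fb_{j+1}^{-1}\subseteq\fb_j^{-1}$, the first expression shows that $\delta\in\fb_j^{-1}\fd^{-2}$.
Since $\rho_{j+1}<\rho_j$, the second shows that
$$
  |\sigma\delta|\leq\frac{2R_1}{R_2}\bigl(|\sigma\kappa_j|+|\sigma\kappa_{j+1}|\bigr)
  \leq\frac{4R_1}{R_2\,\rho_{j+1}}\max(1,\rho_j|\sigma\kappa_j|)\max(1,\rho_{j+1}|\sigma\kappa_{j+1}|)\,.
$$
Multiply over all $\sigma$, and use Claim~1 together with the hypothesis on $X_2/X_1$. We find
$$
  |N\delta|\leq 4^n\cdot\frac{X_1}{X_2}\cdot\frac{N\fp}{tN\fb_j}\cdot\Lambda^2
  \leq\frac{\Delta^{21}t^{-3}N\fp\cdot X_1}{X_2\,N\fb_j}
  <\frac{1}{\Delta^2N\fb_j}=N(\fb_j^{-1}\fd^{-2})\,.
$$
This forces $\delta=0$.

\vspace{2ex}

By Claims~2 and~3, for every $j$ we have
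$$
  |N(\xi-\beta_0/q_0)|=\frac{|N(q_j\xi-\beta_j)|}{|Nq_j|}\leq R_2^{-n}\,\Delta\,N\fb_j\,.
$$
The right side tends to $0$ as $j\to\infty$. Since $\xi-\beta_0/q_0\in K$, we conclude that $\xi=\beta_0/q_0$.
The ideals $q_0\fb_0\fd$ and $\xi q_0\fb_0\fd=\beta_0\fb_0\fd$ are both integral, so the denominator of $\xi$ divides $q_0\fb_0\fd$.
Finally,
$$
  N(q_0\fb_0\fd)\leq(2R_1)^n\,\Lambda\rho_0^{-n}\,N\fb_0\,\Delta
  =2^n\Delta^{21/2}\,t^{-2}X_1\leq X_2\,.
  \;\;\;\text{\qed}
$$


\section{Proof of Proposition~\ref{P:finite}}\label{S:P2}

This proposition is a consequence of Berend's theorem on solenoids~\cite{berend}.
We deduce it from the results of~\cite{mcgown}, which are stated in our setting.

Let $\T=\bigl(\prod_{v\in S}K_v\bigr)/\O_S$. This is a compact group containing $K/\O_S$, on which the $S$-units act,
and $m^S$ extends to an invariant upper semi-continuous function on $\T$.
We have $\#S\geq n+1\geq 3$. If $K$ is a CM-field, then the finite primes of $S$ are split over its maximal totally real subfield.
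Under these conditions, every nonempty closed invariant set $Y\subseteq\T$ has the following properties
(see~\cite[Theorem~3, Proposition~2, Lemma~8.1]{mcgown}):
\begin{enumerate}
\item $Y$ contains a torsion point.
\item If $0$ is a non-isolated point of $Y$, then $Y=\T$.
\item If $Y$ has nonempty interior, then $Y=\T$.
\end{enumerate}

The set $Y=\{\xi\in\T: m^S(\xi)\geq 1\}$ is closed and invariant. Suppose it is infinite.
Its accumulation points then form a nonempty closed invariant set, so by (1) one of them is killed by a positive integer $r$.
The kernel $\T[r]=r^{-1}\O_S/\O_S$ is finite, and so $0$ is a non-isolated point of $rY$.
By (2) we get $rY=\T$, which means $Y+\T[r]=\T$.
Finitely many translates of the closed set $Y$ thus cover $\T$, so $Y$ has nonempty interior.
Now (3) gives $Y=\T$, which is impossible because $m^S(0)=0$.
\qed


\section{Proof of Proposition~\ref{P:random}}\label{S:P3}

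We will estimate a high moment of a character sum over monomials in the $u_i$.
This calls for a well-known variant of the Schwartz--Zippel lemma for polynomials with few terms.

\begin{lemma}\label{L:sparse}
Let $F$ be a finite field, and let $P\in F[U_1,\dots,U_r]$ be nonzero, with at most $s$ monomials and degree at most $J$ in each variable.
The proportion of points of $(F^\times)^r$ at which $P$ vanishes is at most $J\log_2 s/(\#F-1)$.
\end{lemma}

\noindent\textbf{Proof.}
We use induction on $r$, the case $r=0$ being trivial. Write $P=\sum_iP_iU_r^i$, with the $P_i$ not involving $U_r$.
If only one $P_i$ is nonzero, apply the inductive hypothesis to it.
Otherwise some nonzero $P_i$ has at most $s/2$ monomials, and so it vanishes with probability at most $J(\log_2s-1)/(\#F-1)$.
When it does not vanish, $P$ is a nonzero polynomial in $U_r$ and has at most $J$ roots.
\qed

\vspace{2ex}

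\noindent\textbf{Proof of Proposition~\ref{P:random}.}
Put $r=\lceil 264\,\ell(K)\rceil+4$. We will show that for $r+1$ random elements $u_0,u_1,\dots,u_r$,
the probability of failure is at most $N\fq^{-1/20}$.
This suffices: for $C_2$ large, the $k$ given elements contain $80$ disjoint blocks of that size, and these are independent.

Set
$$
  X=\log N\fq\,,\qquad x=\frac Xn\,,\qquad J=\lceil x^{1/4}\rceil\,,\qquad m=\left\lfloor\frac{X}{352\log\Delta}\right\rfloor.
$$
We have $x\geq\frac{C_1}{n}\log\Delta\geq C_1/2$. By taking $C_1$ large, we may assume that $x$ exceeds any given absolute constant,
that $x\geq 2+\frac1n\log\Delta$, and that $m\geq 1$. It follows that
\begin{equation}\label{E:parameters}
  \frac{X}{704\log\Delta}\leq m\leq x\,,\qquad
  J^r\geq x\cdot x^{66\,\ell(K)}\geq m\,\Delta^{66}\,.
\end{equation}
Let $\mathcal{J}=\{0,\dots,J-1\}^r$, and write $u^j=u_1^{j_1}\cdots u_r^{j_r}$ for $j\in\mathcal{J}$.
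Each $\kappa\in(\fq\fd)^{-1}$ defines an additive character $z\mapsto\psi(\kappa z)$ of $\O/\fq=\prod_{\fp\mid\fq}\O/\fp$.
Let $\fq_\kappa$ be the product of the primes at which this character is nontrivial, so that $\kappa\in(\fq_\kappa\fd)^{-1}$. Put
$$
  E_\kappa=J^{-r}\sum_{j\in\mathcal{J}}\psi(\kappa\,\alpha\,u_0u^j)\,,
  \qquad
  \mathcal{K}=\{\kappa: N\fq_\kappa\geq e^{X/2}\}\,.
$$

\noindent\textbf{Claim:}
If $\kappa\in\mathcal{K}$, then $\E|E_\kappa|^{2m}\leq\Delta^{-66m}+e^{-X/8}$.

\vspace{2ex}

The moment is the average of $\E\,\psi(\kappa\alpha u_0P(u))$ over all $(j^{(1)},\dots,j^{(2m)})\in\mathcal{J}^{2m}$, where
$$
  P=\sum_{i=1}^m\bigl(U^{j^{(i)}}-U^{j^{(m+i)}}\bigr)\in\Z[U_1,\dots,U_r]\,.
$$
We have $P=0$ only when the last $m$ exponents are a permutation of the first $m$.
By~(\ref{E:parameters}), the proportion of such tuples is at most $m!/J^{rm}\leq\Delta^{-66m}$.

Suppose $P\neq 0$, and let $a$ be one of its nonzero coefficients, so that $|a|\leq m$.
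The residues of the $u_i$ at different primes are independent. So the expectation is a product
of factors indexed by $\fp\mid\fq_\kappa$, each of modulus at most $1$.
Let $\pi_\fp$ be the probability that $P(u)\equiv0\pmod\fp$. Averaging over $u_0$ shows that the factor at $\fp$ is
$$
  \pi_\fp-\frac{1-\pi_\fp}{N\fp-1}\,.
$$
Put $B=J\log_2(2m)$. If $\fp\nmid a$, then by Lemma~\ref{L:sparse} this factor has modulus at most $B/(N\fp-1)$.
If also $N\fp\geq 4B^2$, it has modulus at most $N\fp^{-1/2}$.

The product of the norms of the primes dividing $a$ is at most $x^n$.
The primes of norm less than $4B^2$ lie over rational primes less than $4B^2$, so the product of their norms is at most $4^{4nB^2}$.
Since $B\ll x^{1/4}\log x$ and $x$ is large, we have
$$
  x^n\,4^{4nB^2}\leq e^{nx/4}=e^{X/4}\,.
$$
The norms of the remaining primes of $\fq_\kappa$ therefore have product at least $e^{X/4}$.
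So the expectation has modulus at most $e^{-X/8}$, and the claim is established.

\vspace{2ex}

Now apply Lemma~\ref{L:detect} with $\fb=\fq$ and $t=1/2$, so that $\rho^n=N\fq/2$ and $\sum_\kappa c_\kappa\langle\rho\kappa\rangle\leq\Delta^{10}$.
If $\kappa$ is nonzero and not in $\mathcal{K}$, then
$$
  \langle\rho\kappa\rangle\geq\rho^n|N\kappa|\geq\frac{N\fq}{2\Delta N\fq_\kappa}\geq\frac{e^{X/2}}{\Delta^2}\,.
$$
Hence the sum of $c_\kappa$ over all such $\kappa$ is at most $\Delta^{12}e^{-X/2}\leq 1/2$.

Suppose the coset $\alpha\langle u_0,\dots,u_r\rangle$ contains the residue of no $\gamma\in\O$ with $|N\gamma|\leq N\fq/2$.
Then Lemma~\ref{L:detect} gives $\sum_\kappa c_\kappa E_\kappa=0$, and so
$$
  \sum_{\kappa\in\mathcal{K}}c_\kappa|E_\kappa|\geq\frac12\,.
$$
By the inequalities of Markov and H\"older, followed by the claim and the choice of $m$, the probability of this event is at most
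\begin{align*}
  (2\Delta^{10})^{2m}\sup_{\kappa\in\mathcal{K}}\E|E_\kappa|^{2m}
  &\leq\Delta^{-44m}+\Delta^{22m}e^{-X/8}\\
  &\leq 2e^{-X/16}\leq N\fq^{-1/20}\,.
  \;\;\;\text{\qed}
\end{align*}


\begin{thebibliography}{99}

\bibitem{alon}
N. Alon and Y. Roichman.
Random Cayley graphs and expanders.
\emph{Random Structures Algorithms}, 5:271--284, 1994.

\bibitem{bach}
E. Bach.
Explicit bounds for primality testing and related problems.
\emph{Math. Comp.}, 55:355--380, 1990.

\bibitem{berend}
D. Berend.
Multi-invariant sets on compact abelian groups.
\emph{Trans. Amer. Math. Soc.}, 286:505--535, 1984.

\bibitem{blmv}
J. Bourgain, E. Lindenstrauss, P. Michel, and A. Venkatesh.
Some effective results for $\times a\times b$.
\emph{Ergodic Theory Dynam. Systems}, 29:1705--1722, 2009.

\bibitem{cerri}
J.-P. Cerri.
Inhomogeneous and Euclidean spectra of number fields with unit rank strictly greater than 1.
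\emph{J. Reine Angew. Math.}, 592:49--62, 2006.

\bibitem{hmm}
K. Hammer, K. McGown, and S. Moses.
Euclidean rings of $S$-integers in complex quadratic fields.
arXiv:2203.15223, 2022.

\bibitem{ik}
H. Iwaniec and E. Kowalski.
\emph{Analytic Number Theory}.
Amer. Math. Soc., 2004.

\bibitem{lo}
J. C. Lagarias and A. M. Odlyzko.
Effective versions of the Chebotarev density theorem.
In \emph{Algebraic Number Fields}, pages 409--464. Academic Press, 1977.

\bibitem{lenstra:large}
H. W. Lenstra, Jr.
Euclidean number fields of large degree.
\emph{Invent. Math.}, 38:237--254, 1977.

\bibitem{lenstra:artin}
H. W. Lenstra, Jr.
On Artin's conjecture and Euclid's algorithm in global fields.
\emph{Invent. Math.}, 42:201--224, 1977.

\bibitem{linden}
F. J. van der Linden.
\emph{Euclidean Rings with Two Infinite Primes}.
CWI Tract 15, Amsterdam, 1985.

\bibitem{liu}
B. Liu.
Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis.
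arXiv:2610.26835, 2026.

\bibitem{mcgown}
K. J. McGown.
On the $S$-Euclidean minimum of an ideal class.
arXiv:1304.1815, 2013.

\bibitem{omeara}
O. T. O'Meara.
On the finite generation of linear groups over Hasse domains.
\emph{J. Reine Angew. Math.}, 217:79--108, 1965.

\bibitem{openai}
OpenAI.
The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{queen}
C. Queen.
Euclidean subrings of global fields.
\emph{Bull. Amer. Math. Soc.}, 79:437--439, 1973.

\bibitem{rz}
P. Roquette and H. Zassenhaus.
A class rank estimate for algebraic number fields.
\emph{J. London Math. Soc.}, 44:31--38, 1969.

\bibitem{schoof}
R. Schoof.
Infinite class field towers of quadratic fields.
\emph{J. Reine Angew. Math.}, 372:209--220, 1986.

\bibitem{shapira}
U. Shapira and Z. Wang.
Remarks on Euclidean minima.
\emph{J. Number Theory}, 137:93--121, 2014.

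\bibitem{tv}
M. A. Tsfasman and S. G. Vl\u{a}du\c{t}.
Infinite global fields and the generalized Brauer--Siegel theorem.
\emph{Mosc. Math. J.}, 2:329--402, 2002.

\end{thebibliography}

\end{document}
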